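# Kerr-black-hole absorption to two loops: the $\mathcal O(G^6)$ absorptive action and the change in mass and spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the next-to-leading post-Minkowskian change in the spin parameter and mass of a Kerr black hole scattering off a second compact body. These two-loop observables are of order $G^6$ and $G^7$ respectively, one order beyond existing results. They are exact in the velocity, the mass ratio and the spin parameter, hold for generic spin orientations, and include the spin of the companion. The input is the absorptive worldline action at $\mathcal O(G^6)$, which we write as a single operator and match to black hole perturbation theory at one loop. We find the tidal field on the worldline in closed form at $\mathcal O(G^2)$, after which all integrals are elementary. The same calculation gives the mass and spin acquired by a Schwarzschild black hole at $\mathcal O(G^8)$.

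## I. Introduction

A black hole (BH) probed on scales much larger than its horizon can be replaced by a worldline. The horizon then survives through operators which let the worldline exchange energy and angular momentum with the surrounding field. In a scattering event these operators change the BH's mass $m$ and its spin $S=Gm^2\chi$. We ask for these changes beyond leading order in the post-Minkowskian (PM) expansion.

Bautista, Driesse, Haddad and Jakobsen [1] matched a Kerr worldline action to black hole perturbation theory (BHPT) through $\mathcal O(G^5)$. Its absorptive part enters at tree level. It gives $\Delta\chi$ at $\mathcal O(G^5)$ and reproduces the $\mathcal O(G^6)$ value of $\Delta m$ from ref. [2]. Both observables have since been computed with on-shell methods, again at leading order and for a spinless companion [3]. For a Schwarzschild BH, the leading $\Delta m$ is due to refs. [4,5] and the leading $\Delta S$ to ref. [6]. Higher orders are available in the post-Newtonian expansion [7–10] and numerically for small mass ratios [11].

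We extend all four observables by one PM order, at arbitrary velocity and mass ratio. This requires two ingredients.

The first is the absorptive response at $\mathcal O(G^6)$. It was determined by Saketh, Steinhoff, Vines and Buonanno [9], building on refs. [8,12], and they identified the mixing of quadrupoles with octupoles that it involves. We rederive it in a form where this mixing is an imaginary displacement of the worldline. We claim no novelty for its physical content.

The second is the retarded tidal field at $\mathcal O(G^2)$, including its tail. We use polynomiality in the masses [13] to reduce it to two probe problems. Related source integrals enter the waveform at infinity recently obtained for extreme mass ratios [14]. To our knowledge, the absorptive observables which follow are new.

The paper is organized as follows. Section II presents the action and Section III matches it to BHPT. Section IV computes the tidal field. Section V gives the observables and checks them. Appendices A and B derive the quadrupole metric and its tail, and Appendix C lists the integrals.

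## II. The absorptive Kerr-black-hole action

The action is given by eqs. (2) and (9). The observables are eqs. (28)–(31), with the coefficients of Appendix C.

We use a mostly-plus metric. We write $M=Gm$, $\kappa=\sqrt{1-\chi^2}$ and $\boldsymbol a=M\chi\,\boldsymbol n$, where $\boldsymbol n$ is a unit vector. The companion has parameters $M'=Gm'$ and $\boldsymbol a'$. Worldlines are defined by the covariant spin-supplementary condition.

### A. Power counting

As in ref. [1], $M$, $M'$, $a$ and $a'$ each count as one power of $G$. Time-symmetric operators conserve $m$ and $S$ asymptotically [1], so every contribution contains an absorptive vertex. A correction of relative order $G$ arises in one of three ways:

1. the vertex has one more derivative;
2. the diagram has one more insertion of $m$ or $m'$;
3. one coupling to the companion is to its spin.

All other effects are of relative order $G^2$ or higher. This covers graviton emission from the BH's spin ($GS=Ma$), spin-curvature forces and torques ($M'a$), spin-induced quadrupoles ($a^2$), and nonlinear response.

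### B. Quadratic order in curvature

Let $W_{ij}=E_{ij}+iB_{ij}$ be the tidal tensor in the BH's rest frame, with $E_{ij}=R_{0i0j}$. The sign of $B$ is such that $i\partial_tW=\operatorname{curl}W$ in flat vacuum. Define

$$
\mathcal W_{ij}=W_{ij}-\tfrac{2i}{3}\,a^k\,\nabla_{\langle k}W_{ij\rangle}, \tag{1}
$$

where angle brackets denote the symmetric trace-free part.

Let $\mathcal R$ generate rotations about $\boldsymbol n$, acting as $\boldsymbol n\times$ on each index. Its eigenvalues on these tensors are $-i\mu$, with $\mu=-2,\dots,2$. In the Keldysh basis, with components in the body-fixed frame as in ref. [1], we take

$$
\boxed{\;\mathcal L_{\rm abs}=\frac{G^4m^5}{45}\,{\rm Re}\left\{\overline{\mathcal W}^{(-)}\!\cdot\Big[\chi\,\Pi\,\mathcal R-Gm\,H\,\frac{\nabla}{{\rm d}\tau}\Big]\mathcal W^{(+)}\right\}.\;} \tag{2}
$$

Here $\Pi$ and $H$ are the polynomials in $\mathcal R^2$ with eigenvalues $\Pi_{|\mu|}$ and $H_{|\mu|}$.

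A minus-type time translation gives $\mathcal W^{(-)}\propto\dot{\mathcal W}$, and a minus-type rotation about $\boldsymbol n$ gives $\mathcal W^{(-)}\propto\mathcal R\mathcal W$. The corresponding equations of motion are the balance laws for $m$ and $S$ [9,12]. With time dependence $e^{-i\omega\tau}$ in a parallel-transported frame, they integrate to

$$
\begin{pmatrix}\Delta m\\ \Delta S\end{pmatrix}=\int_{-\infty}^{\infty}\frac{{\rm d}\omega}{2\pi}\sum_\mu\begin{pmatrix}\omega\\ \mu\end{pmatrix}\mathcal F_\mu\,|\mathcal W_\mu(\omega)|^2,\qquad
\mathcal F_\mu=\frac{M^5}{45G}\big(-\mu\chi\Pi_{|\mu|}+M\omega H_{|\mu|}\big), \tag{3}
$$

where $\mathcal W_\mu$ is the projection onto the eigenspace $\mu$.

## III. Matching the worldline theory to BHPT

### A. Worldline framework

The loop corrections we need are contained in the field of a quadrupole on the worldline, to first order in $M$. Couple a source through $-\frac12q(\tau)\,e^{ij}E_{ij}$, with $e^{ij}$ constant and trace-free. For odd parity, replace $E$ by $B$.

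Set $Y=e_{ij}\hat r^i\hat r^j$. Let $Y_A$ be its gradient on the sphere, or the dual of that gradient for odd parity, and let $Y_{AB}=D_{\langle A}Y_{B\rangle}$. In outgoing Bondi gauge the retarded perturbation is

$$
h_{uu}=\Big(3P+\frac{12\ddot F}{r}\Big)Y,\qquad h_{uA}=-\frac{r^2}{2}\partial_rP\;Y_A,\qquad h_{AB}=\frac{r^2}{4}\mathcal DP\;Y_{AB}, \tag{4}
$$

where $\mathcal DP=\partial_r(r^2\partial_rP)-2P$, and $h_{uu}$ is absent for odd parity. With upper signs for even parity,

$$
P=\mp\frac{2\ddot F}{r}+\frac{2\dot F}{r^2}+\frac{F\pm\frac12M\dot F}{r^3}+\frac{2M}{r^3}\int_0^\infty\frac{F(u-z)\,{\rm d}z}{(z+2r)^2}, \tag{5}
$$

$$
F(u)=q(u)+2M\int_0^\infty\ddot q(u-z)\log\frac z{z_0}\,{\rm d}z. \tag{6}
$$

This is the known mass-quadrupole tail metric [15,16]; Appendix A verifies it for both parities. The constant $z_0$ only shifts the origin of time.

In flat space, a standing wave has tidal field $\frac{2G}5\partial_t^5I_{ij}$ at its centre when its outgoing part has quadrupole moment $I_{ij}/2$. By the quadrupole formula, its incoming energy spectrum is $5|W_\mu|^2/(16G\omega^4)$.

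Equation (6) gives $|F/q|^2=1+\pi\epsilon$ for $\epsilon=2M\omega>0$. By reciprocity, the same factor enhances the squared tidal field of a given incoming wave. The one-loop absorption probability is therefore

$$
1-\eta_{2\mu}^2=\frac{16G}{5}\,\omega^5(1+\pi\epsilon)\,\mathcal F_\mu. \tag{7}
$$

### B. BHPT framework

Only the $\ell=2$ spheroidal modes are absorbed at this order. Put $\xi=\mu\chi$ and $g(\xi)=\xi(\xi^2+\kappa^2)(\xi^2+4\kappa^2)$. Equations (12) and (22) of ref. [2] can be rearranged as

$$
\eta_{2\mu}=1+\frac{\epsilon^5}{900}\Big\{(1+\pi\epsilon)\,g-\epsilon\Big[g'+\pi g\coth\frac{\pi\xi}{\kappa}-\frac59\,\xi g\Big]\Big\}+\mathcal O(\epsilon^7), \tag{8}
$$

where $g'$ is taken at fixed $\kappa$, and $\mu=0$ is understood as a limit.

### C. Spheroidal mixing and matching

Expand a helicity $+2$ wave in plane waves. Then $W_\mu$ is the overlap of their amplitude with ${}_{-2}Y_{2\mu}$, and $\boldsymbol a\cdot\nabla$ inserts $ia\omega\cos\vartheta$. The $\ell=2$ part of $\cos\vartheta\,{}_{-2}Y_{2\mu}$ is $\frac\mu3\,{}_{-2}Y_{2\mu}$. The rest has $\ell=3$ and corresponds to $\nabla_{\langle k}W_{ij\rangle}$.

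First-order perturbation theory for the angular Teukolsky equation gives

$$
{}_{-2}S_{2\mu}=\Big[1+\tfrac23a\omega\big(\cos\vartheta-\tfrac\mu3\big)\Big]{}_{-2}Y_{2\mu}.
$$

Thus eq. (1) is the overlap with the spheroidal harmonic, and the action absorbs the correct modes. Comparing eqs. (7) and (8), the loop accounts for the factor $1+\pi\epsilon$, and the coefficients are

$$
\Pi_{|\mu|}=(\xi^2+\kappa^2)(\xi^2+4\kappa^2),\qquad H_{|\mu|}=2\Big[g'+\pi g\coth\frac{\pi\xi}\kappa-\frac59\,\xi g\Big]. \tag{9}
$$

For $\chi=0$, BHPT gives $1-\eta^2=\frac4{225}\epsilon^6(1+\pi\epsilon)+\mathcal O(\epsilon^8)$; see e.g. ref. [17]. In that case eq. (2), with $H=16$, remains complete at $\mathcal O(G^7)$.

The decomposition above uses only the vacuum field equations near the worldline. To first order in $a$, it implies

$$
\mathcal W_\mu=\big(1-\tfrac29a\omega\mu\big)\,W_\mu\big|_{\boldsymbol x=-2i\boldsymbol a/3}. \tag{10}
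$$

We may therefore use the displaced tensor $W$ in eq. (3), provided we replace $H$ by $\hat H=H+\frac49\xi g$. Explicitly, $\Pi_1=4-3\chi^2$, $\Pi_2=4(1+3\chi^2)$, and

$$
\begin{aligned}
\hat H_0&=8\kappa^4(1+\kappa),\\
\hat H_1&=\tfrac23(12+17\chi^2-15\chi^4)+2\pi\chi(4-3\chi^2)\coth(\pi\chi/\kappa),\\
\hat H_2&=\tfrac83(3+35\chi^2+6\chi^4)+16\pi\chi(1+3\chi^2)\coth(2\pi\chi/\kappa).
\end{aligned} \tag{11}
$$

## IV. Computing the tidal field

Let $\gamma=\cosh\beta$ be the initial relative Lorentz factor, $p=\sinh\beta$, $b$ the initial impact parameter, and $L=pb$. Axis 1 points along $b$ from the BH to the companion. Axis 2 points along the companion's velocity, and axis 3 along the orbital angular momentum. Vector components are also labelled $(b,v,L)$.

### A. Diagrammatics

Diagrams for the tidal field that do not touch the companion are scaleless. Through $\mathcal O(G^2)$ the field is therefore a sum of terms proportional to $M'$, $M'a'$, $M'^2$ and $MM'$, with mass-independent coefficients. Each coefficient can be computed at whichever mass ratio is convenient.

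Without spin terms, reflection symmetry leaves the components

$$
X_0=E_{33},\qquad X_1=B_{13}+iB_{23},\qquad X_2=E_{11}-E_{22}+2iE_{12}.
$$

At leading order, boosting the companion's Newtonian tidal tensor gives

$$
X_0=\frac{M'}{R^3}(1+3\lambda^2),\qquad X_1=\frac{3M'}{R^3}\lambda w,\qquad X_2=-\frac{3M'}{R^3}w^2,\qquad \lambda\equiv\frac LR. \tag{12}
$$

Here $\lambda=p\cos\theta$, $w=\gamma\cos\theta+i\sin\theta$ and $p\tau=b\tan\theta$, so that ${\rm d}\tau=L\,{\rm d}\theta/\lambda^2$.

#### Terms linear in the spins

The companion's spin displaces its position by $i\boldsymbol a'$ in its rest frame [18]. This combines with eq. (10) into a single shift:

$$
W_{ij}=M'\,\frac{Z^2\delta_{ij}-3Z_iZ_j}{(Z^2)^{5/2}},\qquad \boldsymbol Z=(\gamma d_1+ipd_3,\;d_2,\;\gamma d_3-ipd_1),
$$

$$
\boldsymbol d=(b,p\tau,0)+i\boldsymbol D,\qquad \boldsymbol D=\big(\tfrac23a_b+a'_b,\;\tfrac23\gamma a_v+a'_v,\;\tfrac23a_L+a'_L\big). \tag{13}
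$$

To first order, with $\partial_\beta$ taken at fixed $\theta$,

$$
\delta W=i\Big(\frac{D_v}{p}-\frac{D_b\tau}{b}\Big)\dot W-\frac{3iD_b}{b}W-\frac{D_L}{b}\,\partial_\beta W. \tag{14}
$$

#### The $M'^2$ term

For $m\ll m'$ the BH follows a geodesic of the companion's Schwarzschild metric. In a parallel-transported frame, the tidal field is exactly of the form (12) [19]. Now $R$ is the areal radius, and

$$
|w|^2=1+\lambda^2,\qquad \frac{{\rm d}\arg w}{{\rm d}\tau}=\frac{\gamma L}{R^2+L^2},\qquad \dot R^2=\gamma^2-\Big(1-\frac{2M'}R\Big)(1+\lambda^2).
$$

Define $\theta$ by $\dot R=p\sin\theta$. To first order in $M'$,

$$
\lambda=p\cos\theta+\frac{M'}L(1+\lambda^2),\quad w=\Big(1+\frac{M'}R\Big)(\gamma\cos\theta+i\sin\theta),\quad {\rm d}\tau=\Big(1+\frac{2M'}R\Big)\frac{L\,{\rm d}\theta}{\lambda^2}. \tag{15}
$$

#### The $MM'$ term

For $m'\ll m$ the companion follows a geodesic $(v,r,\phi)$ of the BH's metric, written in ingoing coordinates. By the power counting, this metric may be taken to be Schwarzschild. The BH's recoil is a dipole perturbation and does not affect $\ell=2$.

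Reciprocity of the Green function gives

$$
\int q\,e^{ij}E_{ij}\,{\rm d}\tau=-M'\int h^{\rm adv}_{\mu\nu}\,\dot x'^\mu\dot x'^\nu\,{\rm d}\tau',
$$

and similarly for $B$. The advanced field $h^{\rm adv}$ follows from eqs. (4)–(6) by $u\to-v$. On the equator this becomes

$$
\int qX_k\,{\rm d}\tau=M'\!\int{\rm d}\tau'\,e^{ik\phi}\Big[c_1\Big(P+\frac{4\partial_v^2F}{r}\Big)\dot v^2+c_2L\dot v\,\partial_rP+c_3\frac{L^2}{4r^2}\mathcal DP\Big], \tag{16}
$$

with $(c_1,c_2,c_3)=(1,0,1)$, $(0,-1,-i)$, $(-3,-2i,1)$ for $k=0,1,2$. The parity is odd for $k=1$ and even otherwise.

Introduce

$$
A=1/\dot v,\qquad R=r/A,\qquad \lambda=L/R,\qquad x=i\lambda,\qquad s=A^2+\lambda^2.
$$

The geodesic equations become

$$
\frac{{\rm d}R}{{\rm d}v}=\gamma-A-\frac M{RA^2},\quad R\frac{{\rm d}A}{{\rm d}v}=\frac M{RA}-\lambda^2,\quad R\frac{{\rm d}\phi}{{\rm d}v}=\frac\lambda A,\quad s=2\gamma A-1+\frac{2M}{RA}. \tag{17}
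$$

Consequently $R\,{\rm d}/{\rm d}v$ multiplies a monomial $R^{-n}\lambda^jA^{-l}e^{ik\phi}$ by

$$
\frac1A\Big[kx-lx^2-\frac{n+j}2(1-x^2-A^2)\Big]+(2n+2j-l)\frac M{RA^2}. \tag{18}
$$

Integrating the local terms of eq. (16) by parts gives

$$
\frac{X_k^{\rm loc}}{M'}=\frac{{\rm d}^2f_2}{{\rm d}v^2}-\frac{{\rm d}f_1}{{\rm d}v}+f_0\pm\frac M2\frac{{\rm d}f_0}{{\rm d}v},\qquad f_j=\frac{e^{ik\phi}\hat f_j}{A^{4-j}R^{3-j}},
$$

with the following numerators.

| $k$ | $\hat f_2$ | $\hat f_1$ | $\hat f_0$ |
|---|---|---|---|
| 0 | $2-x^2$ | $-2$ | $1-x^2$ |
| 1 | $\lambda(2+x)$ | $-4\lambda$ | $\lambda(3-x)$ |
| 2 | $-6-4x-x^2$ | $6-8x$ | $-3+6x-x^2$ |

Applying eq. (18) recovers eq. (12), with $w=(1+x)e^{i\phi}$, plus corrections. We write

$$
\begin{aligned}
X_0&=\frac{M'}{R^3}\Big[1+3\lambda^2+\frac MRe_0\Big],\\
X_1&=\frac{M'}{R^3}\,\lambda e^{i\phi}\Big[3(1+x)+\frac MRe_1\Big],\\
X_2&=-\frac{M'}{R^3}\,e^{2i\phi}\Big[3(1+x)^2+\frac MRe_2\Big].
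\end{aligned} \tag{19}
$$

The local contributions are

$$
\begin{aligned}
4e_0^{\rm loc}&=(1+10x^2+45x^4)A^{-5}+(15-87x^2)A^{-3},\\
4e_1^{\rm loc}&=(4-25x-30x^2-45x^3)A^{-5}+(60+87x)A^{-3},\\
4e_2^{\rm loc}&=(3-28x-70x^2-60x^3-45x^4)A^{-5}+(45+120x+87x^2)A^{-3}.
\end{aligned} \tag{20}
$$

The hereditary terms are evaluated in Appendix B. Their only logarithm multiplies $\dot X_k$, so it can be absorbed by assigning the field to the time $\tau=v-2M\log(R/A)+\text{const}$. What remains is algebraic, and the complete corrections are

$$
\begin{aligned}
e_0={}&\frac{-s^4-5s^3+35s^2-20s-1}{4A^5}-\frac{11s^3+27s^2+19s-29}{4A^3}\\
&+\frac{38s^2+45s-9}{2A}-(18s+11)A+2A^3,\\[1ex]
e_1={}&-\frac{s^3+4s^2-9s+2}{2A^5}-\frac{9s^2+16s-9}{2A^3}+\frac{18s+11}A-2A\\
&+x\Big[-\frac{s^3+3s^2-43s+23}{4A^5}-\frac{6s^2+9s-19}{2A^3}+\frac{16s+9}A-2A\Big],\\[1ex]
e_2={}&\frac{s^4-3s^3-59s^2+56s-3}{4A^5}+\frac{11s^3-21s^2-29s-29}{4A^3}\\
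&-\frac{38s^2-27s-41}{2A}+(18s+3)A-2A^3\\
&+x\Big[-\frac{s^3+2s^2-15s+5}{A^5}-\frac{9s^2+8s-15}{A^3}+\frac{36s+14}A-4A\Big].
\end{aligned} \tag{21}
$$

Finally, define $\theta$ by $A=\gamma-p\sin\theta$. To first order in $M$, eq. (17) gives ${\rm d}v=L\,{\rm d}\theta/\lambda^2$ and ${\rm d}\phi={\rm d}\theta/A$. Hence

$$
\lambda=p\cos\theta+\frac M{AL},\quad e^{i\phi}=\frac{\gamma\cos\theta+i\sin\theta}{1+ip\cos\theta},\quad {\rm d}\tau=\Big[1-\frac{2M}R\Big(3\gamma-2A-\frac1A\Big)\Big]\frac{L\,{\rm d}\theta}{\lambda^2}. \tag{22}
$$

#### Frame rotation

The axes used in eqs. (15) and (22) are slightly rotated from the initial ones. In the far past $\lambda=0$, which occurs at $\theta=-\frac\pi2-\frac{M'}{pL}$ and $\theta=-\frac\pi2-\frac{M}{(\gamma+p)pL}$ respectively. There $\arg w=-\frac\pi2-\alpha$ instead of $-\frac\pi2$, with

$$
\alpha=\frac{M'\gamma+M(\gamma-p)^2}{p^2b}.
$$

The initial-frame components are thus $e^{ik\alpha}X_k$. We put this phase into the spin direction by defining

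$$
\nu=(n_b-in_v)\,e^{i\alpha}. \tag{23}
$$

### B. Integration

Equation (3) involves the invariants

$$
I_0=\int|W_{ij}|^2{\rm d}\tau,\qquad I_1=\int|W_{ij}n^j|^2{\rm d}\tau,\qquad I_2=\int|W_{ij}n^in^j|^2{\rm d}\tau,
$$

$$
J_1=2\,{\rm Re}\!\int\epsilon_{ijk}n^i\,\overline W_{jl}\dot W_{kl}\,{\rm d}\tau,\qquad J_2=2\,{\rm Re}\!\int\boldsymbol n\cdot(\overline W\boldsymbol n\times\dot W\boldsymbol n)\,{\rm d}\tau.
$$

It also involves $K_j$, defined as $I_j$ with $W\to\dot W$. The $\mu=0$ part of $I_0$ is $\frac32I_2$, and its $|\mu|=1$ part is $2(I_1-I_2)$. The quantity $J_1$ is the spectrum weighted by $\mu\omega$, and $J_2$ is its $|\mu|=1$ part.

Define the moments

$$
N_{jk}=\int X_jX_k\,{\rm d}\tau,\quad N_{k\bar k}=\int|X_k|^2{\rm d}\tau,\quad Q_{k\bar k}=-i\!\int\overline X_k\,{\rm d}X_k,\quad Q_{02}=-i\!\int X_0\,{\rm d}X_2.
$$

At $\boldsymbol D=0$, contracting with $\boldsymbol n$ gives

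$$
\begin{aligned}
I_0&=\tfrac32N_{00}+2N_{1\bar1}+\tfrac12N_{2\bar2},\\
I_1&=\tfrac14(1+3n_L^2)N_{00}+\tfrac12(1+n_L^2)N_{1\bar1}+\tfrac14(1-n_L^2)N_{2\bar2}+\tfrac12{\rm Re}\big[\nu^2(N_{11}-N_{02})\big],\\
I_2&=\tfrac14(3n_L^2-1)^2N_{00}+2n_L^2(1-n_L^2)N_{1\bar1}+\tfrac18(1-n_L^2)^2N_{2\bar2}\\
&\quad+{\rm Re}\big[\tfrac12(3n_L^2-1)\nu^2N_{02}+2n_L^2\nu^2N_{11}+\tfrac18\nu^4N_{22}\big],\\
J_1&=n_L\,(2Q_{1\bar1}+Q_{2\bar2}),\\
J_2&=n_L\big[2(2n_L^2-1)Q_{1\bar1}+\tfrac12(1-n_L^2)Q_{2\bar2}-3\,{\rm Re}(\nu^2Q_{02})\big].
\end{aligned} \tag{24}
$$

The $K_j$ follow from the $I_j$ on replacing $N$ by $\tilde N$, the same moments built from $\dot X_k$. Electric and magnetic fields do not interfere in eq. (24), so the constants $z_0$ of both parities drop out.

Insert eqs. (15), (19) and (22) and expand to first order. The $M'$ corrections are integrals of polynomials in $\cos\theta$. In the $M$ corrections we use $p^2\cos^2\theta=2\gamma A-A^2-1$. Every integrand is then a Laurent polynomial in $A$, multiplied by either $1$ or $p\cos\theta$. Only two integrals are needed:

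$$
\int_{-\pi/2}^{\pi/2}p\cos\theta\,A^{j-1}{\rm d}\theta=\frac{2\sinh j\beta}{j},\qquad \int_{-\pi/2}^{\pi/2}A^j\,{\rm d}\theta=\pi\,\mathsf P_j(\gamma). \tag{25}
$$

The first equals $2\beta$ at $j=0$. In the second, $\mathsf P_j=\mathsf P_{-j-1}$ is a Legendre polynomial.

For example, write $e_1=e_1^{+}+xe_1^{-}$ as in eq. (21). After dropping a term odd in $\theta$, the coefficient of $MM'^2/b^6$ in $N_{1\bar1}$ is

$$
\frac6{p^6}\int_{e^{-\beta}}^{e^\beta}{\rm d}A\;\lambda^4\Big[\frac{3(3+4\lambda^2-\lambda^4-\lambda^6)}A+\lambda^2e_1^++\lambda^4e_1^-\Big],\qquad\lambda^2=2\gamma A-A^2-1. \tag{26}
$$

All the moments are listed in Appendix C.

The shift (14) also leads to trigonometric integrals. Let $I_j^{(0)}$ and $J_j^{(0)}$ be the leading-order invariants at $M'=b=1$. In units of $M'^2/b^6$ for $\delta I_j$ and $M'^2/b^7$ for $\delta J_j$, the terms to be added to eq. (24) are

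$$
\begin{aligned}
\delta I_0={}&-D_L\,\partial_\gamma(pI_0^{(0)}),\\
\delta I_1={}&-D_L\,\partial_\gamma(pI_1^{(0)})-\tfrac{15\pi}{32}n_L\big[2\gamma n_bD_b+3(7\gamma^2-1)n_vD_v\big],\\
\delta I_2={}&-D_L\,\partial_\gamma(pI_2^{(0)})+\tfrac{15\pi}{32}n_L\Big\{2\gamma(3n_v^2-1)n_bD_b\\
&\qquad-3\big[(7\gamma^2+2)n_b^2+3n_v^2+(7\gamma^2-5)n_L^2\big]n_vD_v\Big\},\\
\delta J_1={}&-pD_L\,\partial_\gamma J_1^{(0)}+\tfrac{45\pi p}{64}\big[(7\gamma^2-1)n_bD_b+35\gamma(3\gamma^2-1)n_vD_v\big],\\
\delta J_2={}&-pD_L\,\partial_\gamma J_2^{(0)}+\tfrac{45\pi p}{128}\Big\{\big[7\gamma^2n_b^2+(5-14\gamma^2)n_v^2+7p^2n_L^2\big]n_bD_b\\
&\qquad+7\gamma\big[(15\gamma^2-2)n_b^2+5n_v^2+(15\gamma^2-23)n_L^2\big]n_vD_v\Big\}.
\end{aligned} \tag{27}
$$

## V. Change in mass and spin

### A. Kerr black holes

Summing over $\mu$ in eq. (3) gives our main result:

$$
\boxed{\begin{aligned}
\Delta m=\frac{G^4m^5}{45}\Big\{&-\chi\big[4(1+3\chi^2)J_1-15\chi^2J_2\big]\\
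&+Gm\Big[\hat H_2K_0+2(\hat H_1-\hat H_2)K_1+\tfrac12(3\hat H_0-4\hat H_1+\hat H_2)K_2\Big]\Big\}+\mathcal O(G^8),
\end{aligned}} \tag{28}
$$

$$
\boxed{\begin{aligned}
\Delta\chi=\frac{G^3m^3}{45}\Big\{&-2\chi\big[8(1+3\chi^2)I_0-3(4+17\chi^2)I_1+15\chi^2I_2\big]\\
&+Gm\big[\hat H_2J_1+(\hat H_1-\hat H_2)J_2\big]\Big\}-\frac{2\chi\,\Delta m}m+\mathcal O(G^7).
\end{aligned}} \tag{29}
$$

In the first line of each formula, the invariants are the sum of eqs. (24) and (27). In the second line only leading-order values are needed.

Three features first appear at this order. The dependence on $\chi$ is no longer polynomial. The companion's spin enters through $\boldsymbol D$. The symmetry of the leading result under $n_b\to-n_b$ is broken even for $\boldsymbol a'=0$, both by the deflection and by radiation reaction.

### B. Schwarzschild black holes

At $\chi=0$ the action holds to one further order. Equation (3) gives $\Delta m=\frac{16}{45}G^5m^6K_0$ and $\boldsymbol n\cdot\Delta\boldsymbol S=\frac{16}{45}G^5m^6J_1$, for any direction $\boldsymbol n$.

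We therefore also need $K_0$ at next-to-leading order. It follows from $\tilde N_{k\bar k}=\int|\partial_\theta X_k|^2({\rm d}\tau/{\rm d}\theta)^{-1}{\rm d}\theta$, using eqs. (14) and (25). The results are

$$
\Delta m=\frac{G^7m^6m'^2}{b^7}\Big[\frac{5\pi}{16}p(21\gamma^4-14\gamma^2+1)+\frac{Gm}b\mathcal E+\frac{Gm'}b\mathcal E'-\frac{35\pi}4\gamma p^2(3\gamma^2-1)\frac{a'_L}b\Big]+\mathcal O(G^9), \tag{30}
$$

$$
\Delta S_L=\frac{G^7m^6m'^2}{b^6}\Big[\frac\pi2\gamma(7\gamma^2-3)+\frac{Gm}b\mathcal S+\frac{Gm'}b\mathcal S'-\frac{3\pi}2p(7\gamma^2-1)\frac{a'_L}b\Big]+\mathcal O(G^9), \tag{31}
$$

where

$$
\begin{aligned}
\mathcal E={}&\frac{512\gamma}{525p^7}\big(320\gamma^{12}-1632\gamma^{10}-684\gamma^8+101622\gamma^6+2891418\gamma^4+4084224\gamma^2+719407\big)\\
&-\frac{512\beta}{p^8}\big(3116\gamma^6+8296\gamma^4+3316\gamma^2+119\big),\\
\mathcal E'={}&\frac{1024}{75075\,p}\big(16000\gamma^6-12640\gamma^4+1304\gamma^2+55\big),\\
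\mathcal S={}&\frac{1024}{225p^6}\big(32\gamma^{10}-124\gamma^8+854\gamma^6+21011\gamma^4+24317\gamma^2+1835\big)\\
&-\frac{1024\beta\gamma}{15p^7}\big(800\gamma^4+1906\gamma^2+489\big),\\
\mathcal S'={}&\frac{1024\gamma}{1575p^2}\big(160\gamma^4-104\gamma^2+7\big).
\end{aligned}
$$

### C. Checks

**Leading order.** The leading terms of eqs. (28) and (29) reproduce the generic-orientation results of ref. [1]. The leading term of eq. (30) is that of refs. [4,5].

**Two-loop tidal scattering.** The integrals $\int E_{ij}E^{ij}{\rm d}\tau=\frac32N_{00}+\frac12N_{2\bar2}$ and $\int B_{ij}B^{ij}{\rm d}\tau=2N_{1\bar1}$ give the tidal corrections to the conservative radial action. From Appendix C, the coefficient of $MM'^2/b^6$ in the first is

$$
\frac{16\gamma}{35p^5}\big(224\gamma^8-728\gamma^6+5628\gamma^4+65982\gamma^2+28329\big)-\frac{48\beta}{p^6}\big(440\gamma^4+474\gamma^2+33\big).
$$

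This term, its magnetic counterpart and both $M'^3$ terms reproduce the two-loop scattering angle of refs. [20,21], given in eq. (7) of ref. [21]. The comparison involves all three functions (21) at arbitrary velocity.

**Newtonian limit.** Newtonian relative motion depends only on $m+m'$. The real parts of the $M$ and $M'$ corrections must therefore agree at leading order as $p\to0$. They do for all nine moments $N$ and $Q$, after the higher poles in $p$ cancel. Likewise, $\mathcal E$ and $\mathcal E'$ both tend to $11264/(175p)$.

**Radiation reaction.** Multiplying $X_k$ by $e^{-2ik\gamma M/L}$ aligns axis 1 with the periastron. In that frame the imaginary parts of the moments come only from time-odd fields. As $p\to0$, their $M$ coefficients become

$$
{\rm Im}\,N_{02}\to\tfrac{27\pi}{16}p^2,\qquad {\rm Im}\,N_{22}\to-\tfrac{27\pi}{16}p^2,\qquad {\rm Im}\,Q_{02}\to\tfrac{231\pi}{64}p^3.
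$$

The Burke–Thorne field $\delta E_{ij}=\frac{2G}5\,\partial_t^5\big(m'x'^{\langle i}x'^{j\rangle}\big)$ gives the same three values.

## VI. Conclusion

We have carried the absorptive sector of the Kerr worldline theory one order beyond ref. [1]. This gives $\Delta\chi$ through $\mathcal O(G^6)$ and $\Delta m$ through $\mathcal O(G^7)$ for generic masses, velocities and spins, and the Schwarzschild observables through $\mathcal O(G^8)$. The loop-level matching was done on the absorption probability, which needs only retarded propagators.

We have not determined the conservative operators at $\mathcal O(G^6)$. They do not affect the observables computed here, but they are needed for a complete action at that order. The next order in absorption will also require the tidal field at $\mathcal O(G^3)$, where tails of tails enter.

## Appendix A: The quadrupole metric

Write $h_{uu}=VY$, $h_{uA}=-r^2UY_A$ and $h_{AB}=r^2CY_{AB}$, and let primes denote $\partial_r$. For $\ell=2$, the linearized Bondi–Sachs equations [22] are

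$$
(r^4U')'=2r^2C',\qquad (rV)'=\frac{3(r^4U)'}{r^2}-6C,\qquad r(r\dot C)'-\tfrac12(r^2C')'+(r^2U)'=-M(rC')'.
$$

The second is absent for odd parity. The first two are solved identically by eq. (4).

The remaining conditions are the evolution equations of the mass and angular-momentum aspects at infinity, which do not involve $M$ at linear order. For $P=p_1/r+p_2/r^2+\dots$ they require $\dot p_2=\mp p_1$ and, for even parity, $rV\to-3p_1$. Equations (4) and (5) satisfy both.

At $M=0$, eq. (5) gives $C=\pm\ddot F/r+F/r^3$ and solves the third equation. At first order in $M$, the right-hand side of that equation is

$$
-M\Big(\pm\frac{\ddot F}{r^2}+\frac{9F}{r^4}\Big).
$$

The first term is reproduced by $\pm M\dot F/(2r^3)$ in $P$. For the second, note that $P=r^{-3}\mathcal G(u+2r)$ solves the flat equation for any $\mathcal G$. The integral in eq. (5) is a superposition of such solutions, so only its endpoint $z=0$ contributes. That endpoint adds $MF/(2r^5)$ to $\dot P$, and hence $-9MF/r^4$ to $r(r\dot C)'$, as required.

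In the near zone, the last term of eq. (5) tends to

$$
\frac{MF}{r^4}+\frac{2M}{r^3}\Big[\dot F\log2r-\int_0^\infty\ddot F(u-z)\log z\,{\rm d}z\Big].
$$

The $\log r$ cancels against the one in $u=t-r-2M\log r$. The singular part of the near-zone field must be local in the source $q$, which fixes eq. (6). The only freedom left is a term proportional to $M\dot q$, and this is the choice of $z_0$.

## Appendix B: The tail

Equation (16) has two hereditary contributions, and both may be evaluated on the straight trajectory. Let $X_k^{\rm LO}$ denote eq. (12), and let Pf denote the Hadamard finite part.

The first comes from eq. (6). Up to a constant time shift, it is $-2M\,{\rm Pf}\int_0^\infty X_k^{\rm LO}(\tau-z)\,{\rm d}z/z^2$.

The second comes from the integral in eq. (5). It is $2M$ times the right-hand side of eq. (16), restricted to $v<\tau$, with the $\partial_v^2F$ term omitted and

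$$
P=\frac{\mathcal G(u)}{r^3},\qquad \mathcal G(u)=\frac1{(\tau-u)^2},\qquad u=v-2r.
$$

This $P$ is a flat outgoing quadrupole with moment $\mathcal G$. Integrating by parts in $u$ therefore gives $\mathcal G$ times the advanced field of the straight worldline, which equals $X_k^{\rm LO}(u)$. That bulk term cancels the range $z>2r$ of the first contribution.

For the boundary term, the coefficients of $\mathcal G''$ and $\mathcal G'$ in the integrand are

$$
g_2=\frac{c_3L^2}{r^3}e^{ik\phi},\qquad g_1=2\Big(\frac{c_3L^2}{r^4}-\frac{c_2L\dot v}{r^3}\Big)e^{ik\phi}.
$$

The boundary term is $(g_2/\dot u)\,\mathcal G'+[g_1/\dot u-{\rm d}(g_2/\dot u)/{\rm d}u]\,\mathcal G$, evaluated at $u=\tau-2r$. Use $\dot u=s/A$ and $\ddot u=-L^2/r^3$, and choose units $R=M'=1$. Then

$$
\frac{X_k^{\rm tail}}{2M}=-{\rm Pf}\!\int_0^{2A}\frac{X_k^{\rm LO}(\tau-z)}{z^2}\,{\rm d}z+\frac{e^{ik\phi}}{4A^5}\Big\{c_3\lambda^2\Big[\frac3{2s}+\frac{1-2kx}{2s^2}+\frac{A^2}{s^3}\Big]-\frac{2c_2\lambda}s\Big\}. \tag{32}
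$$

Define

$$
\rho=\gamma-A,\qquad \Sigma=1-2\rho z+p^2z^2,\qquad \zeta=e^{i\phi}\Big[1+x-z\,\frac{1-s+2x}{2A}\Big].
$$

For $k=0,1,2$, the field $X_k^{\rm LO}(\tau-z)$ equals $\Sigma^{-3/2}+3\lambda^2\Sigma^{-5/2}$, $\;3\lambda\zeta\Sigma^{-5/2}$ and $-3\zeta^2\Sigma^{-5/2}$ respectively.

We thus need the elementary integrals $T_n^j={\rm Pf}\int_0^{2A}z^{-j}\Sigma^{-n/2}{\rm d}z$. At the upper limit $\sqrt\Sigma=s$. With a lower cutoff $\delta$ and $\Lambda=\log[2R/(A\delta)]-2$, they are

$$
\begin{aligned}
T_5^0&=\frac{1+s^{-3}}{3A}+\frac{(1+s)^3}{6A^3s^2},\\
T_5^1&=\Lambda-\frac23+\frac{3s+4+s^{-3}}{6A^2}+\frac{(1+s)^4}{12A^4s^2},\\
T_3^2&=\rho\,(3\Lambda+1)-\frac{3s+2}{2A}+\frac{(1+s)^3}{4A^3s},\\
T_5^2&=\rho\Big(5\Lambda-\frac13\Big)-\frac{5s+4}{2A}+\frac{6s^2+15s+10+s^{-3}}{12A^3}+\frac{(1+s)^5}{24A^5s^2}.
\end{aligned}
$$

Substitute these into eq. (32), using $x^2=A^2-s$ and $\gamma=(1+s)/(2A)$. All negative powers of $s$ cancel against the boundary term. The terms containing $\Lambda$ sum to $2M\Lambda\dot X_k^{\rm LO}$, which is the time shift used in Section IV. The remainder, added to eq. (20), gives eq. (21).

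## Appendix C: Moments of the tidal field

We expand

$$
N=\frac{M'^2}{b^5}\Big(N^{(0)}+\frac{M'}bN'+\frac MbN^{(1)}\Big),
$$

and similarly for $Q$ and $\tilde N$, with $b^6$ and $b^7$ in place of $b^5$.

| | $\frac{128}{3\pi}N^{(0)}$ | $\frac{35}{16}N'$ | $\frac{1024}{45\pi p}\tilde N^{(0)}$ |
|---|---|---|---|
| $00$ | $(105\gamma^4-130\gamma^2+41)/p$ | $(480\gamma^6-720\gamma^4+294\gamma^2-19)/(3p^3)$ | $105\gamma^4-154\gamma^2+57$ |
| $1\bar1$ | $15p(7\gamma^2+1)$ | $2(80\gamma^4-16\gamma^2-1)/p$ | $35p^2(3\gamma^2+1)$ |
| $2\bar2$ | $(105\gamma^4+30\gamma^2+9)/p$ | $(160\gamma^6-48\gamma^4-6\gamma^2-1)/p^3$ | $105\gamma^4+182\gamma^2+9$ |
| $02$ | $-(105\gamma^4-80\gamma^2+7)/p$ | $-(160\gamma^6-184\gamma^4+46\gamma^2-1)/p^3$ | $-105\gamma^4+56\gamma^2+17$ |
| $11$ | $15p(7\gamma^2-1)$ | $2(80\gamma^4-36\gamma^2+1)/p$ | $35p^2(3\gamma^2-1)$ |
| $22$ | $(105\gamma^4-90\gamma^2+9)/p$ | $(160\gamma^6-208\gamma^4+58\gamma^2-1)/p^3$ | $105\gamma^4-98\gamma^2+9$ |

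| | $\frac{128}{45\pi\gamma}Q^{(0)}$ | $\frac{35}{32\gamma}Q'$ |
|---|---|---|
| $1\bar1$ | $7p^2$ | $8(10\gamma^2-1)$ |
| $2\bar2$ | $2(7\gamma^2+1)$ | $2(80\gamma^4-16\gamma^2-1)/p^2$ |
| $02$ | $5-7\gamma^2$ | $-(80\gamma^4-72\gamma^2+7)/p^2$ |

The corrections proportional to the BH's own mass are

$$
\begin{aligned}
N_{00}^{(1)}={}&\frac{32\gamma}{15p^5}\big(24\gamma^8-93\gamma^6+643\gamma^4+6972\gamma^2+2789\big)-\frac{16\beta}{p^6}\big(660\gamma^4+675\gamma^2+43\big),\\[1ex]
N_{1\bar1}^{(1)}={}&\frac{16\gamma}{5p^5}\big(16\gamma^8-52\gamma^6+392\gamma^4+4733\gamma^2+2006\big)-\frac{48\beta}{p^6}\big(220\gamma^4+237\gamma^2+16\big),\\[1ex]
N_{2\bar2}^{(1)}={}&\frac{32\gamma}{5p^5}\big(8\gamma^8-11\gamma^6+161\gamma^4+2454\gamma^2+1258\big)-\frac{48\beta}{p^6}\big(220\gamma^4+273\gamma^2+23\big),\\[1ex]
N_{02}^{(1)}={}&-\frac{16\gamma}{5p^7}\big(16\gamma^{10}-66\gamma^8+440\gamma^6+8720\gamma^4+13139\gamma^2+3056\big)\\
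&+\frac{48\beta}{p^8}\big(340\gamma^6+893\gamma^4+433\gamma^2+21\big)\\
&-\frac{3\pi i}{2p^2(\gamma+1)^3}\big(819\gamma^4-2222\gamma^3+2352\gamma^2-1144\gamma+211\big),\\[1ex]
N_{11}^{(1)}={}&\frac{16\gamma}{5p^7}\big(16\gamma^{10}-76\gamma^8+480\gamma^6+8595\gamma^4+12204\gamma^2+2526\big)\\
&-\frac{48\beta}{p^8}\big(340\gamma^6+849\gamma^4+378\gamma^2+16\big)\\
&+\frac{3\pi i}{2(\gamma+1)^4}\big(819\gamma^3-1393\gamma^2+809\gamma-145\big),\\[1ex]
N_{22}^{(1)}={}&\frac{32\gamma}{5p^9}\big(8\gamma^{12}-43\gamma^{10}+263\gamma^8+10929\gamma^6+38223\gamma^4+23892\gamma^2+2418\big)\\
&-\frac{48\beta}{p^{10}}\big(700\gamma^8+4025\gamma^6+4377\gamma^4+967\gamma^2+23\big)\\
&+\frac{3\pi i}{4p^2(\gamma+1)^4}\big(3276\gamma^5-9197\gamma^4+12652\gamma^3-10302\gamma^2+4304\gamma-637\big),
\end{aligned}
$$

and

$$
\begin{aligned}
Q_{1\bar1}^{(1)}={}&\frac{32}{5p^6}\big(16\gamma^{10}-72\gamma^8+462\gamma^6+10413\gamma^4+11726\gamma^2+840\big)\\
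&-\frac{96\beta\gamma}{p^7}\big(400\gamma^4+929\gamma^2+230\big),\\[1ex]
Q_{2\bar2}^{(1)}={}&\frac{64}{5p^6}\big(16\gamma^{10}-52\gamma^8+392\gamma^6+10598\gamma^4+12591\gamma^2+995\big)\\
&-\frac{192\beta\gamma}{p^7}\big(400\gamma^4+977\gamma^2+259\big),\\[1ex]
Q_{02}^{(1)}={}&-\frac{16}{5p^8}\big(32\gamma^{12}-168\gamma^{10}+1032\gamma^8+38928\gamma^6+117950\gamma^4+57711\gamma^2+2570\big)\\
&+\frac{48\beta\gamma}{p^9}\big(1280\gamma^6+6498\gamma^4+5910\gamma^2+849\big)\\
&-\frac{3\pi i}{2p(\gamma+1)^4}\big(2457\gamma^4-8134\gamma^3+10646\gamma^2-6388\gamma+1449\big).
\end{aligned}
$$

## References

1. Y. F. Bautista, M. Driesse, K. Haddad and G. U. Jakobsen, *A Kerr-black-hole worldline action to $\mathcal O(G^5)$*, arXiv:2611.31377.
2. Y. F. Bautista, Y.-T. Huang and J.-W. Kim, *Absorptive effects in black hole scattering*, arXiv:2411.03382.
3. K. Aoki, T. Sano and M. Tanaka, *On-shell approach to absorptive and superradiant scattering of Kerr black holes*, arXiv:2612.34497.
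4. W. D. Goldberger and I. Z. Rothstein, *Horizon radiation reaction forces*, arXiv:2007.00731.
5. C. R. T. Jones and M. S. Ruf, *Absorptive effects and classical black hole scattering*, arXiv:2310.00069.
6. A. Cipriani, F. Fucito, C. Heissenberg, J. F. Morales and R. Russo, *"Waveforms" at the horizon*, arXiv:2602.05766.
7. H. Tagoshi, S. Mano and E. Takasugi, Prog. Theor. Phys. **98**, 829 (1997).
8. E. Poisson, Phys. Rev. D **70**, 084044 (2004); S. Taylor and E. Poisson, Phys. Rev. D **78**, 084016 (2008).
9. M. V. S. Saketh, J. Steinhoff, J. Vines and A. Buonanno, *Modeling horizon absorption in spinning binary black holes using effective worldline theory*, arXiv:2212.13095.
10. D. Chiaramello and R. Gamba, *Spin the black circle: horizon absorption on non-circular, planar binary black hole dynamics*, arXiv:2408.15322.
11. N. Warburton, *Gravitational radiation from hyperbolic orbits*, arXiv:2512.02274.
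12. W. D. Goldberger, J. Li and I. Z. Rothstein, *Non-conservative effects on spinning black holes from world-line effective field theory*, arXiv:2012.14869.
13. J. Vines, J. Steinhoff and A. Buonanno, arXiv:1812.00956; T. Damour, arXiv:1912.02139.
14. S. Maggio, J. Parra-Martinez and D. Usseglio, *Gravitational radiation from extreme-mass-ratio encounters to all orders in velocity*, arXiv:2612.35386.
15. L. Blanchet and T. Damour, Phys. Rev. D **46**, 4304 (1992).
16. L. Blanchet, G. Compère, G. Faye, R. Oliveri and A. Seraj, *Multipole expansion of gravitational waves: from harmonic to Bondi coordinates*, arXiv:2011.10000.
17. *Resummed gravitational Compton scattering off Schwarzschild black holes*, arXiv:2612.17204, Appendix F.
18. E. T. Newman and A. I. Janis, J. Math. Phys. **6**, 915 (1965); J. Vines, arXiv:1709.06016.
19. J.-A. Marck, Proc. R. Soc. Lond. A **385**, 431 (1983).
20. C. Cheung and M. P. Solon, *Tidal effects in the post-Minkowskian expansion*, arXiv:2006.06665.
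21. G. Kälin, Z. Liu and R. A. Porto, *Conservative tidal effects in compact binary systems to next-to-leading post-Minkowskian order*, arXiv:2008.06047.
22. T. Mädler and J. Winicour, *Bondi–Sachs formalism*, arXiv:1609.01731.
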